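# Short proofs of the local limits and universal conductance fluctuations of the DMPK ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Wolfs determined the local statistics of the DMPK ensemble in four regimes and proved universal conductance fluctuations. We give simpler, self-contained proofs of all these limit theorems. The insulating regime and crossover II follow from one bound on the terms of a finite sum. The metallic regime and crossover I are treated together, using straight contours. The conductance theorem follows from elementary differential inequalities, with no asymptotic analysis of integrals.

## 1. Results

Let $n\ge1$, $M>0$ and $\alpha=M/n$. The DMPK ensemble is the probability density on $[1,\infty)^n$ proportional to
$$\Delta(x)\det[w_j(x_k)]_{j,k=1}^n,\qquad w_j(x)=\int_0^\infty e^{-\alpha s^2}s^{2j-1}\tanh(\pi s)P_{is-1/2}(x)\,ds,\tag{1}$$
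where $\Delta(x)=\prod_{j<k}(x_k-x_j)$. As in any biorthogonal ensemble, the points $\operatorname{arcosh}x_k$ are determinantal, with kernel
$$K(\xi,\eta)=\sqrt{\sinh\xi\sinh\eta}\,\sum_k f_k(\cosh\xi)\tilde f_k(\cosh\eta).$$
Here $(f_k)$ is any basis of the polynomials of degree less than $n$, and $(\tilde f_k)$ is the basis of $\operatorname{span}(w_1,\dots,w_n)$ with $\int_1^\infty f_k\tilde f_l=\delta_{kl}$.

We say that *the limit at centre $\zeta$ and scale $\lambda$ is $K_\infty$* if, for some real $b=b_n$,
$$\lambda e^{-b(\xi-\eta)}K(\xi,\eta)\to K_\infty(\tau,\sigma),\qquad \xi=\zeta+\lambda\tau,\quad \eta=\zeta+\lambda\sigma,$$
as $n\to\infty$, locally uniformly on $\mathbb R^2$ (on $(0,\infty)^2$ if $\zeta=0$). With $\psi=\Gamma'/\Gamma$, put
$$F(u)=\alpha u^2+\int_{-n}^n\log(u-t)\,dt,\qquad x_*=n\sqrt{1+1/M},\qquad \zeta_*=F'(x_*),$$
$$\zeta_m=(2m-1)\alpha+\psi(n+m)-\psi(n-m+1)\qquad(1\le m\le n),$$
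$$K[H](\tau,\sigma)=\sum_{a:\,H(a)=0}\frac{e^{-\alpha a^2+\tau a}}{H'(a)}\int_{i\mathbb R}\frac{H(u)}{u-a}e^{\alpha u^2-\sigma u}\frac{du}{2\pi i}.$$

**Theorem 1 (local statistics).**

**(A) Crossover I and the metallic regime.** Let $M$ be fixed, or let $M\to\infty$ with $\alpha\to0$. For $0\le\zeta<\zeta_*$, the equation $F'(z)=\zeta$ has a unique root $z=x_0+iy_0$ with $y_0>0$.

1. Let $\zeta=2Mr$. For fixed $M$, fix $r\in(0,\zeta_*/2M)$. For $M\to\infty$, let $r\in[\epsilon,1-\epsilon]$. The limit at centre $\zeta$ and scale $\pi/y_0$ is $\frac{\sin\pi(\tau-\sigma)}{\pi(\tau-\sigma)}$.
2. The limit at centre $\zeta=0$ and scale $\pi/y_0$ is the Bessel kernel $\pi^2\sqrt{\tau\sigma}\int_0^1J_0(\pi\tau s)J_0(\pi\sigma s)s\,ds$.
3. The limit at centre $\zeta_*$ and scale $2^{1/3}\alpha^{2/3}(1+1/M)^{1/6}$ is the Airy kernel $\int_0^\infty\operatorname{Ai}(\tau+s)\operatorname{Ai}(\sigma+s)\,ds$.

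If $M\to\infty$, then $\pi/y_0\sim2\alpha$ in parts 1 and 2.

**(B) Crossover II.** Let $\alpha$ be fixed.

1. If $m\to\infty$ and $n-m\to\infty$, the limit at centre $2m\alpha+\log\frac{n+m}{n-m}$ and scale $1$ is $K[\cos\pi u]$.
2. With $H(u)=\cos\pi u$, the limit at centre $0$ and scale $1$ is
$$\sqrt{\sinh\tau\sinh\sigma}\sum_{a\in\mathbb Z+1/2}\frac{ae^{-\alpha a^2}P_{a-1/2}(\cosh\tau)}{H'(a)}\int_{i\mathbb R}\frac{H(u)}{u-a}e^{\alpha u^2}Q_{u-1/2}(\cosh\sigma)\frac{du}{\pi i}.$$
3. The limit at centre $(2n-1)\alpha+\log 2n$ and scale $1$ is $K[1/\Gamma]$.

**(C) The insulating regime.** Let $\alpha\to\infty$.

1. For any $m=m_n\in\{1,\dots,n\}$, the limit at centre $\zeta_m$ and scale $\sqrt{2\alpha}$ is $e^{-\sigma^2/2}/\sqrt{2\pi}$.
2. For $\alpha\ge16$ and $L>0$, each component of $\{\xi>0:\min_m|\xi-\zeta_m|>L\sqrt\alpha\}$ contains a point with probability at most $Ce^{-L}$, where $C$ is absolute.

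**Theorem 2 (conductance).** Let $G=\sum_k2/(1+x_k)$. For $0<M\le n-1$, with absolute implied constants,
$$\mathbb EG=\frac n{M+1}+O\Big(\frac Mn\Big),\qquad \operatorname{Var}G=\frac1{15}\Big(1-\frac{6M+1}{(M+1)^6}\Big)+O\Big(\frac Mn\Big).$$
In particular, $\operatorname{Var}G\to1/15$ when $M\to\infty$ and $M/n\to0$. At $M=0$, where $G=n$, the formulas hold trivially.

### Previous work

The density (1) is due to Beenakker and Rejaei [3]. Mello and Stone [9] obtained the conductance formulas by a formal moment expansion. Bachmann, Butz and De Roeck [2] made its leading order rigorous for bounded $M$. Wang and Yao [11] treated an approximating ensemble. The kernels in (B1) and (B3) also arise for products of Ginibre matrices [1, 8].

Theorems 1 and 2 are due to Wang and Wolfs [10, Theorems 2.9, 2.10, 2.12–2.14], whose proofs are the only ones I know. Their statements follow from ours by this translation:

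- Their kernel is $\mathbb K(\hat\xi,\hat\eta)=MK(M\hat\xi,M\hat\eta)$. Their parameters are $z(r)=z/(in)$ and $\zeta_{\max}=2Mr_{\max}=\zeta_*$.
- Local uniformity lets us change the scale by a factor $1+o(1)$ and the centre by $o(\lambda)$. This gives their metallic scales. It also gives their insulating centres, which have $\log(n+m-\frac12)$ in place of $\psi(n+m)$.
- Evaluating their loop integrals by residues gives the kernels in (B). Their bulk kernel is displayed transposed, which does not change any correlation function.

Their interpretation of (1) through matrix products is a separate result, which we neither use nor reprove.

### What is new

The proofs in [10] use a saddle point analysis in each regime, an implicitly defined descent contour with several local modifications, and uniform large-degree expansions of Legendre functions. For the conductance they use resolvent identities and two three-term steepest descent expansions. We simplify this in four ways.

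- The Legendre functions enter through one factor, which is controlled by dominated convergence (Lemma 4).
- All five statements in (B) and (C) follow from the single bound (8).
- Both regimes in (A) are handled at once. The contours are straight, and descent follows from the signs of explicit derivatives.
- Theorem 2 follows because the *centred* moment equations are damped. Crude a priori bounds therefore close the hierarchy, uniformly in $M$.

There are two small gains. The error in Theorem 2 is stated in [10] as $O((M+1)/n)$, and (B1) is stated there for $\epsilon n<m<(1-\epsilon)n$.

Several ideas are borrowed. The biorthogonal system in Section 2 is Frahm's [5]. Splitting off the sine kernel as a residue is standard for non-intersecting Brownian motions; see Johansson [6]. The argument locating $z$ follows Biane [4]. Diagonal rays are a familiar choice at the edge of the deformed GUE; see, for example, [12, Lemma 5.2]. The moment equations are those of [9]. We prove everything we use from these sources.

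Below, $c,C>0$ are independent of $n$ and $m$. We let $\tau,\sigma$ run through arbitrary convergent sequences, which gives local uniformity.

## 2. The kernel

Besides Legendre's equation and the three-term recurrence, we use the following classical identities ([7, Ch. 7], [13, §§14.9, 14.17]). For $\Re u\ge0$,
$$P_{v-1/2}(\cosh\xi)=\frac1\pi\int_{-\xi}^{\xi}\frac{e^{vt}\,dt}{\sqrt{2\cosh\xi-2\cosh t}},\qquad Q_{u-1/2}(\cosh\eta)=\int_\eta^\infty\frac{e^{-ut}\,dt}{\sqrt{2\cosh t-2\cosh\eta}}.\tag{2}$$
For real $s$, integers $k\ge0$ and $\Re u>k+\frac12$,
$$Q_{-is-1/2}-Q_{is-1/2}=\pi i\tanh(\pi s)P_{is-1/2},\qquad \int_1^\infty P_kQ_{u-1/2}\,dx=\frac1{u^2-(k+\frac12)^2}.\tag{3}$$
By (2), $P_{v-1/2}$ is even in $v$, $|P_{is-1/2}|\le P_0=1$, and $|Q_{u-1/2}|\le Q_{\Re u-1/2}$.

**Lemma 3.** Let $h(u)$ be $e^{\alpha u^2}$ times an even polynomial. For every $\kappa\ge0$ and $x>1$,
$$\check h(x):=\int_0^\infty h(is)P_{is-1/2}(x)\,s\tanh(\pi s)\,ds=\int_{\Re u=\kappa}h(u)Q_{u-1/2}(x)\frac{u\,du}{\pi i}.$$
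The function $\check h$ decays faster than every power of $x$, and $\int_1^\infty P_k\check h\,dx=h(k+\frac12)$.

*Proof.* The first identity in (3) gives the case $\kappa=0$, and Cauchy's theorem gives all $\kappa$. The decay follows from $Q_{\kappa-1/2}(x)=O(x^{-\kappa})$. For $\kappa>a=k+\frac12$, the second identity in (3) gives
$$\int_1^\infty P_k\check h\,dx=\int_{\Re u=\kappa}\frac{uh(u)}{u^2-a^2}\frac{du}{\pi i}.$$
The integrand is odd, so the integral over $\Re u=-\kappa$ has the opposite value. The right side is therefore the sum of the residues of $uh(u)/(u^2-a^2)$ at $\pm a$, which is $h(a)$. ∎

Let $A=\{\frac12,\frac32,\dots,n-\frac12\}$, and for $a\in A$ put
$$W(u)=e^{\alpha u^2}\prod_{a'\in A}(u^2-a'^2),\qquad h_a(u)=\frac{2aW(u)}{W'(a)(u^2-a^2)}.$$
Then $h_a(a')=\delta_{aa'}$ on $A$, and $\check h_a\in\operatorname{span}(w_1,\dots,w_n)$. By Lemma 3, $(P_{a-1/2})$ and $(\check h_a)$ are dual bases. Hence
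$$K(\xi,\eta)=\sum_{a\in A}\int_{\Re u=\kappa}\frac{W(u)}{W'(a)}e^{a\xi-u\eta}\frac{R(u,a)}{u-a}\frac{du}{2\pi i},\qquad R(u,v)=\frac{2uv}{u+v}p(v)q(u),\tag{4}$$
where
$$p(v)=\sqrt{2\pi\sinh\xi}\;e^{-v\xi}P_{v-1/2}(\cosh\xi),\qquad q(u)=\sqrt{\tfrac2\pi\sinh\eta}\;e^{u\eta}Q_{u-1/2}(\cosh\eta).$$

**Lemma 4.** Fix $\delta>0$, and let $\Re u,\Re v\ge0$.

1. For real $v\ge\frac12$ and all $\xi,\eta>0$, we have $|R(u,v)|\le C\sqrt{v/\Re u}$.
2. Suppose $u/v\to1$, $\Re v\ge\max(\frac12,\delta|v|)$ and $\xi,\eta\ge\delta$. If $|v|\to\infty$, or if $\xi,\eta\to\infty$, then $R(u,v)\to1$.
3. If $\Re u,\Re z\ge\delta n$ and $|z|,\xi\le n/\delta$, then $|R(u,v)|\le C\exp(n^{-2/3}|v-z|)$.
4. If $\xi,\eta\le\frac12$, then $|p(v)q(u)|\le C\sqrt{\xi\eta}\log(1/\eta)$.

*Proof.* Put $\beta(t)=1/(e^t-1)\le1/t$. Translating the variable in (2) gives
$$p(v)=\frac1{\sqrt\pi}\int_0^\xi\big(e^{-vt}+e^{-v(2\xi-t)}\big)\sqrt{1+\beta(t)+\beta(2\xi-t)}\,dt,$$
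$$q(u)=\frac1{\sqrt\pi}\int_0^\infty e^{-ut}\sqrt{\beta(t)-\beta(t+2\eta)}\,dt.$$
The integrands are dominated by $2e^{-t\Re v}\sqrt{1+2/t}$ and $e^{-t\Re u}t^{-1/2}$. Thus $|q(u)|\le(\Re u)^{-1/2}$ and $|p(v)|\le C(1+\xi)$. For $\Re v\ge\frac12$ we also get $|p(v)|\le C(\Re v)^{-1/2}$. This proves part 1.

For part 2, pass to subsequences and use dominated convergence. If $|v|\to\infty$, rescale $t$ by $|v|$. Both square roots are asymptotic to $t^{-1/2}$ as $t\to0$, uniformly for $\xi,\eta\ge\delta$. So $\sqrt v\,p(v)\to1$ and $\sqrt u\,q(u)\to1$. If instead $v$ converges and $\xi,\eta\to\infty$, the limits of $p$ and $q$ are the beta integrals $\Gamma(v)/\Gamma(v+\frac12)$ and $\Gamma(v+\frac12)/\Gamma(v+1)$. Their product is $1/v$.

In part 3 we have $|R|\le C(1+|v|/n)|v|n^{-1/2}|p(v)|$. This is bounded if $|v-z|\le\delta n/2$. Otherwise it is at most $C|v-z|^3$, while $n^{-2/3}|v-z|\ge c|v-z|^{1/3}$.

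In part 4 the domination gives $|p|\le C\sqrt\xi$. For $q$, bound $\beta(t)-\beta(t+2\eta)$ by $1/t$ when $t<\eta$, and by $2\eta|\beta'(t)|=\eta/(2\sinh^2(t/2))$ when $t\ge\eta$. ∎

## 3. Crossover II and the insulating regime

In this section $\alpha$ is bounded below. Take $1\le m\le n$ and $b=m-\frac12$. The zeros of $w\mapsto W(b+w)$ form the set $J=\{1-n-m,\dots,n-m\}$. Since $-\sum_{k\in J\setminus0}1/k=\psi(n+m)-\psi(n-m+1)$,
$$W(b+w)=\text{const}\cdot e^{\alpha w^2+\zeta_mw}H_n(w),\qquad H_n(w)=w\prod_{k\in J\setminus0}\Big(1-\frac wk\Big)e^{w/k}.\tag{5}$$
For $j\in J$ and $w=x+iy$ with $|x|\le\frac14$, we claim that
$$|H_n'(j)|\ge1,\qquad \Big|\frac{H_n(w)}{w-j}\Big|\le Ce^{5|y|}.\tag{6}$$
For the first bound, $\log|H_n'(j)|=\phi(j)-\phi(0)-j\phi'(0)$, where
$$\phi(j)=\log\big[\Gamma(n+m+j)\Gamma(n-m+1-j)\big]$$
is convex. For the second, use $|(1-w/k)e^{w/k}|^2\le1+2y^2/k^2$ and $\prod_{k\ge1}(1+2y^2/k^2)\le e^{\sqrt2\pi|y|}$.

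Write $\xi=\zeta_m+s$ and $\eta=\zeta_m+t$. For $|\kappa|\le\frac14$, formula (4) becomes
$$e^{-b(\xi-\eta)}K(\xi,\eta)=\sum_{j=1-m}^{n-m}\frac{e^{-\alpha j^2+sj}}{H_n'(j)}\int_{\Re w=\kappa}\frac{H_n(w)}{w-j}e^{\alpha w^2-tw}R(b+w,b+j)\frac{dw}{2\pi i}.\tag{7}$$
By (6) and Lemma 4(1), the $j$th integrand at $w=\kappa+iy$, including its prefactor, has modulus at most
$$C\sqrt{1+|j|}\;e^{-\alpha j^2+sj}\;e^{\alpha\kappa^2-t\kappa}\;e^{5|y|-\alpha y^2}.\tag{8}$$

**Proof of (B).** Take $\kappa=0$. In all three cases $s,t$ are bounded, so (8) lets us pass to the limit inside the sum and the integral.

In the bulk, $H_n(w)\to\sin(\pi w)/\pi$, and $R\to1$ by Lemma 4(2). The stated centre is $\zeta_m+\alpha+o(1)$. So (7) tends to $K[\sin\pi u](\tau+\alpha,\sigma+\alpha)$. Shifting $u$ and $a$ by $\frac12$ turns this into $e^{(\tau-\sigma)/2}K[\cos\pi u](\tau,\sigma)$. The exponential is absorbed by replacing $b$ with $m$.

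At the soft edge take $m=n$. Then $H_n(w)\to e^{-\gamma w}/\Gamma(w)$, where $\gamma$ is Euler's constant, and again $R\to1$. The stated centre is $\zeta_n-\gamma+o(1)$, so the limit is $K[1/\Gamma]$.

At the hard edge take $m=1$. Now $R$ depends only on $\tau,\sigma$ and its arguments, and $W(u)/W(0)\to e^{\alpha u^2}\cos\pi u$. The limit is therefore (4) with this function in place of $W$, summed over all positive half-integers. Writing $\frac{2u}{u^2-a^2}=\frac1{u-a}+\frac1{u+a}$ gives the stated form. ∎

**Proof of (C1).** Take $\kappa=0$, $s=\sqrt{2\alpha}\,\tau$ and $t=\sqrt{2\alpha}\,\sigma$. By (8), the terms with $j\ne0$ sum to $O(e^{-\alpha/2})$. In the term $j=0$, put $w=iy/\sqrt{2\alpha}$. Then $H_n(w)/w\to1$ by (5), and $R\to1$ by Lemma 4(2). By dominated convergence, $\sqrt{2\alpha}$ times (7) tends to
$$\frac1{2\pi}\int_{\mathbb R}e^{-y^2/2-i\sigma y}dy=\frac{e^{-\sigma^2/2}}{\sqrt{2\pi}}.\qquad∎$$

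**Proof of (C2).** We have $\zeta_1=\alpha+1/n$ and $0<\zeta_{m+1}-\zeta_m\le2\alpha+2$. Given $\xi>0$, choose the nearest $\zeta_m$ and put $s=t=\xi-\zeta_m$. Either $|s|\le\alpha+1$, or $m=n$ and $s>0$. In the second case every $j$ in (7) is nonpositive. In both cases,
$$\sum_j\sqrt{1+|j|}\,e^{-\alpha j^2+sj}\le C.$$
Taking $\kappa=\operatorname{sgn}(s)/\sqrt\alpha$ in (8) gives
$$K(\xi,\xi)\le C\alpha^{-1/2}e^{-|s|/\sqrt\alpha}.$$
Integrating shows that the expected number of points in each component is at most $Ce^{-L}$. ∎

## 4. Crossover I and the metallic regime

Now $\alpha\to0$ and $\alpha\ge c/n$.

### 4.1 An exact splitting

Put
$$\omega(u,v)=\frac{W(u)}{W(v)}e^{v\xi-u\eta}\frac{R(u,v)}{u-v}.$$
As a function of $v$, this is a multiple of $vP_{v-1/2}(\cosh\xi)/\big(W(v)(u^2-v^2)\big)$. It is odd, so its integral over a segment $[-iY,iY]$ vanishes when $\Re u>0$.

Let $\mathcal C$ be a path from $-iY$ to $iY$ in the right half-plane which, together with this segment, encloses $A$. It may pass through $+\infty$ along horizontal lines, where $1/W$ has Gaussian decay. The enclosed poles of $\omega$ are the points of $A$ and possibly $v=u$. Let $\Sigma$ be the $u$-contour in (4). The residue theorem in $v$ gives
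$$K(\xi,\eta)=\int_{\Sigma\text{ inside }\mathcal C}e^{u(\xi-\eta)}R(u,u)\frac{du}{2\pi i}+\int_\Sigma\int_{\mathcal C}\omega(u,v)\frac{dv\,du}{(2\pi i)^2}.\tag{9}$$
By continuity in $u$, this also holds for $\Sigma=i\mathbb R$, with the first integral taken over $[-iY,iY]$.

### 4.2 The phase

For $a\in\pm A$, the difference $\log(u-a)-\int_{a-1/2}^{a+1/2}\log(u-t)\,dt$ is $O(|u-a|^{-2})$ when $|u-a|\ge1$. Its real part is bounded above everywhere. Summing over $a$ gives
$$|W|\le Ce^{\Re F}\ \text{ everywhere},\qquad W=e^{F+O(1/d)}\ \text{ at distance }d\ge1\text{ from }[-n,n].\tag{10}$$

Let $u=x+iy$ and $I(u)=\int_{-n}^n|u-t|^{-2}dt$. Direct differentiation gives
$$F'(u)=2\alpha u+\log\frac{u+n}{u-n},\qquad F''(u)=2\alpha-\int_{-n}^n\frac{dt}{(u-t)^2}=2\alpha+\frac1{n+u}+\frac1{n-u},$$
$$\Im F'(u)=y\,(2\alpha-I(u)),\qquad \Im F''(u)=\frac{4nxy}{|n^2-u^2|^2}.\tag{11}$$

*Existence of $z$.* In the first quadrant, $I$ decreases strictly in both $x$ and $y$. Also $I(x_*)=2\alpha$. So for each $x\in[0,x_*)$ there is a unique $y>0$ with $I=2\alpha$. It depends continuously on $x$ and tends to $0$ as $x\to x_*$. At these points $F'$ is real, and it runs from $0$ to $\zeta_*$. This gives a root $z$, with $x_0=0$ if $\zeta=0$ and $x_0>0$ otherwise.

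*Uniqueness.* Suppose $z\ne z'$ are roots in the upper half-plane. Then $I(z)=I(z')=2\alpha$, and $F'(z)=F'(z')$ gives $\int_{-n}^n\frac{dt}{(z-t)(z'-t)}=2\alpha$. Hence $\int_{-n}^n\big|\frac1{z-t}-\frac1{\bar z'-t}\big|^2dt=0$, which is impossible.

*Size of $z$.* For fixed $M$, the ratio $z/n$ does not depend on $n$. Now let $M\to\infty$ and $\zeta=2Mr$ with $0\le r\le1-\epsilon$. The equation $F'(z)=\zeta$ reads
$$2\alpha x_0+\log\Big|\frac{z+n}{z-n}\Big|=2Mr,\qquad 2\alpha y_0=\arctan\frac{n-x_0}{y_0}+\arctan\frac{n+x_0}{y_0}.$$
The first equation gives $x_0\le rn$. The logarithm is then bounded, so $x_0=rn+o(n)$. The second gives $y_0<\pi/2\alpha=o(n)$, and hence $2\alpha y_0\to\pi$.

In both regimes, therefore, $y_0\asymp1/\alpha$ and $|z|=O(n)$. In the bulk, $x_0\ge cn$.

### 4.3 Bulk and hard edge

Here $\lambda=\pi/y_0\asymp\alpha$. Let $\Sigma$ be the line $\Re u=x_0$. Take $\mathcal C$ symmetric about $\mathbb R$. Its upper half consists of the ray $z+[0,\infty)$ and a segment from $z$ to the imaginary axis. The segment has direction $-1$ if $M\to\infty$, and direction $-1+i$ if $M$ is fixed. At the hard edge it is absent.

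Put $\Phi(u)=\Re(F(u)-\zeta u)$, whose gradient vanishes at $z$. We claim that on the upper halves $\Sigma^+$ and $\mathcal C^+$,
$$\Phi(u)\le\Phi(z)-c\alpha|u-z|^2,\qquad \Phi(v)\ge\Phi(z)+c\alpha|v-z|^2.\tag{12}$$

Suppose $M\to\infty$. On $\Sigma^+$ we have $\partial_y^2\Phi=-\Re F''\le-2\alpha$, because $x_0<n$. On $\mathcal C^+$ we have $\partial_x^2\Phi=\Re F''\ge2\alpha-1/y_0\ge\alpha$ for large $n$. This proves (12).

Suppose $M$ is fixed. We use (11) and the monotonicity of $I$.

- On $\Sigma^+$, the derivative $\partial_y\Phi=y(I-2\alpha)$ has the sign of $y_0-y$.
- On the horizontal ray, including at $z$, we have $\partial_x^2\Phi=-\partial_y^2\Phi=\Re F''>2\alpha-I\ge0$.
- Along the diagonal segment, the second derivative of $\Phi$ is $2\Im F''$, which is positive off the imaginary axis.

So both extrema at $z$ are strict, global and nondegenerate. Also $\Phi\sim\alpha\Re u^2$ at infinity along these contours. This gives (12) for some $c>0$. The constant is independent of $n$, because $\Phi(nu)/n$ is independent of $n$ up to an additive constant.

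On the upper halves, $|u-v|\ge c(|u-z|+|v-z|)$. Combining this with (10), (12) and $\xi-\zeta=O(\alpha)$ gives, for any fixed $C'$,
$$e^{-x_0(\xi-\eta)}\int_{\Sigma^+}\int_{\mathcal C^+}\Big|\frac{W(u)}{W(v)}\frac{e^{v\xi-u\eta}}{u-v}\Big|e^{C'\sqrt\alpha|v-z|}|dv||du|\le C\iint_{\mathbb R^2}\frac{e^{-c\alpha(s^2+t^2)+C\sqrt\alpha|t|}}{|s|+|t|}ds\,dt\le\frac C{\sqrt\alpha}.\tag{13}$$
The other parts of $\Sigma\times\mathcal C$ obey the same bound, with $\bar z$ in place of $z$ when $\Im v<0$. Indeed, reflecting $u$ and $v$ into the upper half-plane can only decrease $|u-v|$.

**Proof of (A1).** Multiply (9) by $\lambda e^{-x_0(\xi-\eta)}$. By Lemma 4(3) and (13), the double integral contributes $O(\sqrt\alpha)$. By Lemma 4(2), $R(u,u)\to1$ uniformly on $[\bar z,z]$. The single integral therefore contributes
$$\frac\lambda{2\pi}\int_{-y_0}^{y_0}e^{iy\lambda(\tau-\sigma)}dy+o(1)=\frac{\sin\pi(\tau-\sigma)}{\pi(\tau-\sigma)}+o(1).\qquad∎$$

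**Proof of (A2).** Now $\Sigma=i\mathbb R$, so $|u+v|=|\bar u-v|$ in the identity
$$\frac{R(u,v)}{u-v}=vp(v)q(u)\Big(\frac1{u-v}+\frac1{u+v}\Big).$$
Lemma 4(4) gives $|vp(v)q(u)|\le C(1+\alpha|v-z|)\log(1/\alpha)$ on $\mathcal C^+$. By (13), $\lambda$ times the double integral in (9) is $O(\sqrt\alpha\log(1/\alpha))$. By (3), $\lambda$ times the single integral is
$$\lambda\sqrt{\sinh\xi\sinh\eta}\int_0^{y_0}P_{is-1/2}(\cosh\xi)P_{is-1/2}(\cosh\eta)\,s\tanh(\pi s)\,ds.$$
In (2) we have $2\cosh\xi-2\cosh t=(\xi^2-t^2)(1+O(\xi^2))$. Hence $P_{is-1/2}(\cosh\xi)=J_0(s\xi)+O(\xi^2)$, uniformly in real $s$. Rescaling $s$ by $y_0$ gives the stated limit. ∎

### 4.4 Soft edge

**Proof of (A3).** We have $F''(x_*)=0$ and $F'''(x_*)=2\lambda^3$, where $\lambda\asymp\alpha^{2/3}$ is the stated scale. Also $x_*-n\asymp1/\alpha$, so $F^{(4)}=O(\alpha^3)$ within distance $c/\alpha$ of $x_*$. Consequently, locally uniformly in $w$,
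$$f_n(w):=F(x_*+w/\lambda)-F(x_*)-\zeta_*w/\lambda\longrightarrow w^3/3.$$

Let $\mathcal C$ be the polygonal path through $-ix_*$, $x_*$, $ix_*$. In (4), deform the line $\Re u=x_*$ to the wedge $\Sigma=x_*+(1\pm i)[0,\infty)$. To justify this, write $u=x_*+s+iy$ with $|y|\ge s\ge0$. Then
$$|e^{\alpha u^2-u\eta}|=\text{const}\cdot e^{-\alpha(y^2-s^2)-(\eta-2\alpha x_*)s},$$
and $\eta-2\alpha x_*=\log\frac{x_*+n}{x_*-n}+\lambda\sigma>0$ for large $n$. The other factors grow at most polynomially.

No part of $\Sigma$ lies inside $\mathcal C$, so only the double integral in (9) remains. Both contours stay at distance at least $c/\alpha$ from $[-n,n]$. Rescaling and using (10) gives
$$\lambda e^{-x_*(\xi-\eta)}K(\xi,\eta)=\iint e^{f_n(u)-f_n(v)+\tau v-\sigma u+O(\alpha)}\,\frac{R(x_*+u/\lambda,\,x_*+v/\lambda)}{u-v}\frac{dv\,du}{(2\pi i)^2}.$$
By Lemma 4(2) and 4(3), the factor $R$ tends to $1$ and is bounded by $Ce^{C|v|}$. The factor $1/|u-v|$ is locally integrable.

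It remains to dominate the exponential. Up to conjugation, the rescaled contours are the two halves of the line $(1+i)s$, with $s\ge0$ for $u$ and $-\lambda x_*\le s\le0$ for $v$. Put $\rho_n(s)=\Re f_n((1+i)s)$. Then $\rho_n''=-2\lambda^{-2}\Im F''$. By (11), $\rho_n$ is concave on the first half and convex on the second. Moreover, $\rho_n(0)=0$ and $\rho_n(s)\to-\frac23s^3$. Hence for any fixed $T>0$ and all large $n$,
$$-\operatorname{sgn}(s)\rho_n(s)\ge\tfrac12T^2|s|\qquad\text{whenever }|s|\ge T.$$
Taking $T$ large gives an integrable majorant. The limit is therefore
$$\iint\frac{e^{u^3/3-\sigma u-v^3/3+\tau v}}{u-v}\frac{dv\,du}{(2\pi i)^2},$$
over the upward-oriented wedges $\arg u=\pm\pi/4$ and $\arg v=\pm3\pi/4$. Inserting $1/(u-v)=\int_0^\infty e^{-s(u-v)}ds$ gives the Airy kernel. ∎

This completes the proof of Theorem 1.

## 5. The conductance

This section uses only Lemma 3 and the dual bases of Section 2. Fix $n$ and regard $\alpha$ as time. A dot denotes $d/d\alpha$, and all constants are absolute. Put $T_i=2/(1+x_i)\in(0,1]$ and $G_k=\sum_iT_i^k$, so that $G=G_1\ge G_2\ge\dots\ge0$.

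### 5.1 The moment equations

Let $D=\partial_x(x^2-1)\partial_x$. Legendre's equation gives
$$(x^2-1)P'_{is-1/2}(x)=-(s^2+\tfrac14)\int_1^xP_{is-1/2},\qquad\text{so}\qquad (x^2-1)w_j'(x)=\int_1^x\big(\dot w_j-\tfrac14w_j\big).$$
Thus $\dot w_j=(D+\frac14)w_j$. By Lemma 3, the last integrand decays rapidly and has total integral zero (take $k=0$). So $(x^2-1)w_j'$ vanishes at $1$ and decays rapidly at infinity. We may therefore integrate by parts against smooth functions of polynomial growth, with no boundary terms. The decay is locally uniform in $\alpha>0$, which justifies differentiating in $\alpha$.

The polynomial $\sum_iD_{x_i}\Delta$ is antisymmetric and has degree at most $\deg\Delta$. It is therefore a constant multiple of $\Delta$. Differentiate the expectation under (1) and integrate by parts. The constant terms cancel against the derivative of the normalization. For every symmetric polynomial $f$ in the $T_i$, we obtain
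$$\frac d{d\alpha}\mathbb Ef=\mathbb E\mathcal Lf,\qquad \mathcal L=\sum_iD_{x_i}+2\sum_{i\ne j}\frac{x_i^2-1}{x_i-x_j}\partial_{x_i}.$$
In the variables $T_i$,
$$\mathcal L=\sum_iT_i^2\partial_{T_i}(1-T_i)\partial_{T_i}+2\sum_{i\ne j}\frac{T_iT_j(1-T_i)}{T_i-T_j}\partial_{T_i}.$$

With $\phi(T)=T^{k-1}-T^k$, symmetrization gives
$$\mathcal LG_k=k\sum_{i,j}T_iT_j\frac{\phi(T_i)-\phi(T_j)}{T_i-T_j},$$
where the quotient means $\phi'(T_i)$ when $i=j$. In particular,
$$\mathcal LG=-G^2,\qquad \mathcal LG_2=2G^2-4GG_2,\qquad \mathcal LG_3=6GG_2-3G_2^2-6GG_3.\tag{14}$$
For a polynomial $\chi$, the chain rule reads
$$\mathcal L\chi(G_k)=\chi'(G_k)\,\mathcal LG_k+k^2\chi''(G_k)\,(G_{2k}-G_{2k+1}).\tag{15}$$

For the initial condition, use $(2k+1)xP_k=(k+1)P_{k+1}+kP_{k-1}$ and Lemma 3:
$$\mathbb E\sum_ix_i=\sum_{a\in A}\int_1^\infty xP_{a-1/2}\check h_a\,dx=\frac n{2n-1}h_{n-1/2}(n+\tfrac12)=ne^{2n\alpha}.$$
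Since every $x_i\ge1$, it follows that $T_i\to1$ in probability as $\alpha\downarrow0$.

### 5.2 Centring

Put $\ell=1+n\alpha=M+1$ and
$$g=\frac n\ell,\qquad g_2=n\Big(\frac2{3\ell}+\frac1{3\ell^4}\Big),\qquad g_3=n\Big(\frac8{15\ell}+\frac1{3\ell^4}-\frac1{5\ell^6}+\frac1{3\ell^7}\Big),$$
$$V=\frac1{15}-\frac2{5\ell^5}+\frac1{3\ell^6}=\frac1{15}\Big(1-\frac{6M+1}{(M+1)^6}\Big).$$
At $\alpha=0$ we have $g=g_2=g_3=n$ and $V=0$. Differentiation gives the deterministic version of (14),
$$\dot g=-g^2,\qquad \dot g_2=2g^2-4gg_2,\qquad \dot g_3=6gg_2-3g_2^2-6gg_3,$$
together with
$$\dot V=-4gV+2(g_2-g_3).$$
In the range $M\le n-1$ we have $g\ge1$ and $0\le g_2\le g$.

Set $X=G-g$, $Y=G_2-g_2$ and $Z=G_3-g_3$. All their moments tend to $0$ as $\alpha\downarrow0$.

**Lemma 5.** For $M\le n-1$, the quantities $\mathbb EX^4$, $\mathbb EY^2$ and $|\mathbb EZ|$ are bounded by an absolute constant.

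*Proof.* We use the following comparison: if $y(0+)=0$ and $\dot y\le cg(C-y)$, then $y\le C$.

By (14),
$$\frac d{d\alpha}\mathbb EX=-2g\,\mathbb EX-\mathbb EX^2.\tag{16}$$
So $\mathbb EX\le0$, that is, $\mathbb EG\le g$. By (15) and the inequality $12X^2-4X^4\le9$,
$$\frac d{d\alpha}\mathbb EX^4\le\mathbb E\big[-4(G+g)X^4+12GX^2\big]\le g\,(9-4\,\mathbb EX^4).$$
Hence $\mathbb EX^4\le9/4$. Since $g\ge1$, we also get $\|G_k\|_4\le\|G\|_4\le Cg$.

Next, by Hölder's inequality,
$$\begin{aligned}\frac d{d\alpha}\mathbb EY^2&=-8g\,\mathbb EY^2+4\,\mathbb E\big[XY(G+g-2G_2)\big]+8\,\mathbb E(G_4-G_5)\\&\le g\big(-8\,\mathbb EY^2+C\|Y\|_2+8\big)\le g\,(C'-\mathbb EY^2).\end{aligned}$$
So $\mathbb EY^2\le C'$. Finally,
$$\frac d{d\alpha}\mathbb EZ=-6g\,\mathbb EZ+\mathbb E\big[6X(G_2-G_3)+6gY-3Y(G_2+g_2)\big]=-6g\,\mathbb EZ+O(g).$$
Applying the comparison to $\pm\mathbb EZ$ finishes the proof. ∎

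**Proof of Theorem 2.** By (14) and (15),
$$\frac d{d\alpha}\mathbb EX^2=-2\,\mathbb E\big[(2g+X)X^2\big]+2\,\mathbb E(G_2-G_3).$$
Subtracting the equation for $V$ gives
$$\frac d{d\alpha}(\mathbb EX^2-V)=-4g\,(\mathbb EX^2-V)+2\,\mathbb E\big[Y-Z-X^3\big].$$
The last term is $O(1)$ by Lemma 5. Since $g>0$ and the initial value is zero, $\mathbb EX^2-V=O(\alpha)$. In the same way, (16) gives $\mathbb EX=O(\alpha)$. As $\alpha=M/n<1$, we conclude that
$$\mathbb EG=g+O(M/n),\qquad \operatorname{Var}G=\mathbb EX^2-(\mathbb EX)^2=V+O(M/n).\qquad∎$$
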